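\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\hv}{\mathbf{h}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\Hm}{\mathbf{H}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}
\title{The Exact Delay of Multi-Antenna Coded Caching\\ with Cache-less Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $L$-antenna broadcast channel in which $K_1$ cache-aided users coexist with $K_2$ cache-less users. For every $L$, every cache size and every $K_2\ge\max\{1,L-1\}$, we show that the optimal delay under uncoded placement is exactly $\max\{1,(K_2+T_{K_1})/L\}$, where $T_{K_1}$ is the single-antenna delay of the cache-aided users alone. The result holds for almost every static channel and places no restriction on the delivery scheme. It replaces the additive gain of Lampiris and Elia by a multiplicative one, and can be smaller than their delay by an arbitrarily large factor. Coded placement can gain at most a further factor of $2$ at integer cache redundancies. The scheme represents data as polynomials in the channel coefficients, and uses their derivatives to show a chosen symbol to one user while leaving the other users unaffected. With fewer than $L-1$ cache-less users we prove that an exact $L$-fold reduction is impossible, but that the loss is at most $3L\gamma$, where $\gamma$ is the normalized cache size.
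\end{abstract}

\section{Introduction}

In coded caching \cite{MN}, one transmission serves several users, each of which removes the unwanted terms with its cache. Suppose that $K_1$ users each store a fraction $\gamma$ of a library, and that $t=K_1\gamma$ is an integer. A single antenna can then satisfy any demands with normalized delay
\begin{equation}\label{eq:MN}
T_{K_1}=r_t\triangleq\frac{K_1-t}{t+1}.
\end{equation}
For other $\gamma$, we let $T_{K_1}$ be the piecewise linear interpolation of $r_0,\dots,r_{K_1}$ at $K_1\gamma$. With at least as many files as users, this delay is optimal under uncoded placement \cite{WTP}.

\subsection{Multi-antenna coded caching}

With $L$ antennas, Zero-Forcing (ZF) allows $t+L$ users to be served at a time \cite{SMK,NMA}. This is optimal among one-shot linear schemes with uncoded placement \cite{LBE}, but interference alignment can do better. Over time-varying channels, Hachem, Niesen and Diggavi \cite{HND} achieve the delay
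\begin{equation}\label{eq:HND}
\frac{T_{K_1}}{L}+\frac{L-1}{L}(1-\gamma),
\end{equation}
and characterize the optimum within a factor of $13.5$. Xu, Tao and Liu \cite{XTL} combine alignment with ZF and obtain a factor of $12$ when files are cached separately. An exact $L$-fold reduction of the delay is known in the shared-cache setting, when each cache serves at least $L$ users \cite{PUE}.

\subsection{Coded caching with cache-less users}

Lampiris and Elia \cite{LE} considered $K_2$ additional users that have no cache. They showed that for $L=1$ the optimal delay under uncoded placement is $K_2+T_{K_1}$. For $L$ antennas and integer $t$, their main theorem gives the delay\footnote{Their scheme serves $L-1$ cache-less users per transmission, and we read \eqref{eq:LE} for $K_2\ge L-1$. For smaller $K_2$ the expression can fall below $1$, which is the time that a single cache-less user needs.}
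\begin{equation}\label{eq:LE}
T_{\mathrm{LE}}=\begin{cases}
T_{K_1}+\dfrac{K_2-(L-1)T_{K_1}}{\min\{L,K_2\}}, & K_2>(L-1)T_{K_1},\\[3mm]
\dfrac{K_2+K_1-t}{t+L}, & K_2\le (L-1)T_{K_1}.
\end{cases}
\end{equation}
The theorem states that the first case is optimal among one-shot linear schemes and within a factor of $2$ in general. The second case is placed within a factor of $3$ of the best one-shot linear scheme. In particular, \eqref{eq:LE} gives an $L$-fold reduction only when there are at least $(L-1)T_{K_1}\approx(L-1)/\gamma$ cache-less users.

\subsection{Current setting and summary of contributions}

We determine the optimal delay under uncoded placement in both cases of \eqref{eq:LE}, over all delivery schemes. It turns out that $L-1$ cache-less users suffice for the $L$-fold reduction, however small the caches are. We also show that $L-1$ cannot be lowered, and we determine the order of the loss below this threshold.

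The scheme builds on the transmissions of \cite{LE} and on real interference alignment \cite{MOMK,MA}. The new ingredient is a way of using derivatives to make the channel behave as if extra links had been added to it (Lemma~\ref{lem:emul}).

\subsection*{System Model}

The users of $\Kc_1=[K_1]\triangleq\{1,\dots,K_1\}$, $K_1\ge1$, have caches, and the $K_2$ users of $\Kc_2$ do not. We set $K=K_1+K_2$. The library $W=(W^1,\dots,W^N)$ has $N\ge K$ independent uniform files of $B$ bits. Before the demands are known, each $k\in\Kc_1$ stores a function $Z_k$ of $W$ of at most $\gamma NB$ bits, where $\gamma\in[0,1]$. For $k\in\Kc_2$, $Z_k$ is empty. The placement is \emph{uncoded} if each $Z_k$ is a subset of the library bits.

User $k$ then requests $W^{d_k}$, and in each of $n$ channel uses it receives
\[
y_k=\hv_k\xv+\nu_k .
\]
The input $\xv\in\mathbb{C}^L$ is a function of the library and the demands, with average power at most $P$. The noise samples $\nu_k$ are independent $\mathcal{CN}(0,1)$. The rows $\hv_k=(h_{k1},\dots,h_{kL})$ form a fixed matrix $\Hm$ that is known to all nodes.

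A delay $T$ is achievable if for every $P$ there are codes with $B\to\infty$, whose error probability vanishes for every demand, such that
\[
\limsup_{P\to\infty}\,\limsup_{B\to\infty}\frac{n\log P}{B}\le T.
\]
We denote by $T_L^\star$ the infimum of the delays that are achievable with uncoded placement. All results hold for Lebesgue-almost every $\Hm\in\mathbb{C}^{K\times L}$.

\section{Main results}

\subsection{At least $L-1$ cache-less users}

\begin{theorem}\label{thm:main}
For all $L\ge1$, $K_1\ge1$, $\gamma\in[0,1]$ and $K_2\ge\max\{1,L-1\}$,
\begin{equation}\label{eq:main}
T_L^\star=\max\left\{1,\ \frac{K_2+T_{K_1}}{L}\right\}.
\end{equation}
\end{theorem}
\begin{proof}
The scheme is described in Section~\ref{sec:scheme}, and the converse is in Appendix~\ref{app:converse}.
\end{proof}

\subsubsection*{Intuition}
To reach \eqref{eq:main}, each slot must hold $L$ useful symbols, where a sum intended for $t+1$ users counts once. The scheme of \cite{LE} sends only one such sum per slot, so it loses efficiency when the cache-less traffic runs out. However, in each of its slots $K_1-t-1$ cache-aided users are idle. We pack the surplus sums $L$ at a time into other slots, and let their recipients read them during this idle time.

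\begin{corollary}\label{cor:compare}
Let $t=K_1\gamma\ge1$ be an integer and $K_2\ge L-1\ge1$. If $K_2\ge(L-1)T_{K_1}$, then $T_{\mathrm{LE}}=T_L^\star$. Otherwise
\[
T_{\mathrm{LE}}-T_L^\star=\frac{t\,\big((L-1)T_{K_1}-K_2\big)}{L(t+L)}>0 .
\]
For fixed $t,L,K_2$ and $K_1\to\infty$, the ratio $T_{\mathrm{LE}}/T_L^\star$ tends to $L(t+1)/(t+L)$, which is unbounded as $t$ and $L$ grow.
\end{corollary}
\begin{proof}
Substitute $K_1-t=(t+1)T_{K_1}$ in \eqref{eq:LE}. If $K_2<(L-1)T_{K_1}$, then $T_{K_1}>1$, so the second term attains the maximum in \eqref{eq:main}.
\end{proof}

\begin{example}
Let $L=8$, $K_1=200$, $\gamma=1/20$ and $K_2=7$. Then $T_{\mathrm{LE}}=197/18\approx10.94$. Serving the two groups separately, with \eqref{eq:HND} and with ZF, gives about $3.99$. The optimum is $T_8^\star=267/88\approx3.03$.
\end{example}

The next statement extends the factor of $2$ of \cite{LE} to both cases, with no assumption on the competing scheme.

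\begin{corollary}\label{cor:two}
In the setting of Theorem~\ref{thm:main}, let $K_1\gamma$ be an integer. Every scheme, with arbitrary coded placement and arbitrary delivery, has delay at least $T_L^\star/2$.
\end{corollary}
\begin{proof}
See Appendix~\ref{app:two}.
\end{proof}

\subsection{Fewer than $L-1$ cache-less users}

If $K\le L$, ZF serves all users at once. The following theorem covers the remaining parameters. Here we do not obtain the exact optimum.

\begin{theorem}\label{thm:few}
Let $0\le K_2\le L-2$ and $K\ge L$, and let $K_1\gamma$ be an integer. Then
\begin{equation}\label{eq:few}
\frac{L-1-K_2}{L}\,\gamma(1-\gamma)\ \le\ T_L^\star-\frac{K_2+T_{K_1}}{L}\ \le\ \min\{1,\,3L\gamma\}.
\end{equation}
\end{theorem}
\begin{proof}
The upper bound is proved in Section~\ref{sec:few}, and the lower bound in Appendix~\ref{app:converse}.
\end{proof}

The lower bound shows that the threshold $L-1$ in Theorem~\ref{thm:main} is sharp. For fixed $L$ and $\gamma\to0$, the two bounds give $T_L^\star=(K_2+T_{K_1})/L+\Theta(\gamma)$, uniformly in $K_1$. This includes the homogeneous network $K_2=0$, where the excess term in \eqref{eq:HND} tends instead to $(L-1)/L$.

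\section{Scheme Description}\label{sec:scheme}

We first introduce a family of noiseless channels that the physical channel can imitate. We then design the schemes for these channels.

\paragraph*{Notation}
In this section the $h_{kl}$ are indeterminates, and $\FF$ is the field of rational functions in them over $\mathbb{Q}$. Every square submatrix of $(h_{kl})$ is invertible over $\FF$. Sums in $\FF$ take the place of XORs. We abbreviate $\tau\cup\{i\}$ and $\chi\setminus\{i\}$ to $\tau\cup i$ and $\chi\setminus i$.

\subsection{Extended channels}

Take a set $\Omega$ of $n$ slots and \emph{pairwise commuting} integer matrices $\Gamma_{kl}\in\mathbb{Z}^{\Omega\times\Omega}$, for $k\in[K]$ and $l\in[L]$. Let $x_l\in\FF^\Omega$ list the inputs of antenna $l$. In the associated \emph{extended channel}, user $k$ observes
\begin{equation}\label{eq:ext}
y_k=\sum_{l=1}^L\,(h_{kl}I+\Gamma_{kl})\,x_l\ \in\FF^\Omega .
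\end{equation}
In a \emph{formal $(n,F)$ scheme}, each file consists of $F$ symbols of $\FF$. Each cache-aided user stores at most $\gamma F$ positions, the same in every file. The inputs are $\FF$-linear in the requested symbols, and every user recovers its file $\FF$-linearly from \eqref{eq:ext} and its cache. The matrices $\Gamma_{kl}$ are ours to choose.

\begin{lemma}\label{lem:emul}
If a formal $(n,F)$ scheme exists, then $T_L^\star\le n/F$ for almost every $\Hm$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:emul}.
\end{proof}

Theorem~\ref{thm:main} needs only the following special case. Divide $\Omega$ into \emph{carrier} slots and \emph{bulk} slots, and let every $\Gamma_{kl}$ be supported on carrier rows and bulk columns. Any product of two such matrices is zero, so they commute. Hence, \emph{in each carrier slot we may add to the observation of each user any antenna symbol of any bulk slot, chosen separately for each user}. Borrowing a term from \cite{SWT}, we say that this symbol is \emph{piggybacked}.

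\subsection{Placement and delivery for $K_2\ge\max\{1,L-1\}$}

The files are split into blocks. A block has a level $t\in\{0,\dots,K_1\}$ and a set $\Ac\subseteq\Kc_2$ of $L-1$ cache-less users. We first describe one block.

\paragraph{Placement Phase}
The block covers $F_t=K_1\binom{K_1}{t}$ symbols of every file. They are indexed by the pairs $(\tau,\phi)$ with $\tau\subseteq\Kc_1$, $|\tau|=t$ and $\phi\in\Kc_1$. As in \cite{MN}, the symbols with index $(\tau,\phi)$ are stored by the users in $\tau$. We write $w^k_{\tau,\phi}$ for the symbols of $W^{d_k}$.

\paragraph{Carrier slots}
There is one carrier slot for each $(\tau,\phi)$ with $\phi\notin\tau$. With $\chi=\tau\cup\phi$, its input $\xv_{\tau,\phi}\in\FF^L$ is the solution of
\begin{equation}\label{eq:carrier}
\hv_\phi\xv_{\tau,\phi}=\sum_{i\in\chi}w^i_{\chi\setminus i,\phi},\qquad
\hv_k\xv_{\tau,\phi}=w^k_{\tau,\phi}\quad(k\in\Ac).
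\end{equation}
These vectors have the form used in \cite[Algorithm~1]{LE}. Their number is $(1-t/K_1)F_t$.

\paragraph{Bulk symbols}
For each $\chi\subseteq\Kc_1$ with $|\chi|=t+1$ and each $\phi\in\Kc_1\setminus\chi$, define
\begin{equation}\label{eq:bulk}
c_{\chi,\phi}=\sum_{i\in\chi}\Big(w^i_{\chi\setminus i,\phi}-\hv_i\xv_{\chi\setminus i,\phi}\Big).
\end{equation}
The number of these symbols is
\[
(K_1-t-1)\binom{K_1}{t+1}=\Big(r_t-1+\frac{t}{K_1}\Big)F_t .
\]
Each of them will be placed on one antenna of one bulk slot. In carrier slot $(\tau,\phi)$ we piggyback $c_{\tau\cup i,\phi}$ for every user $i\in\Kc_1\setminus(\tau\cup\phi)$. Nothing is piggybacked for the other users.

\paragraph{Decodability}
By \eqref{eq:carrier}, each user of $\Ac$ gets a new symbol in every carrier slot. Now fix $i\in\Kc_1$.

We first note that \emph{user $i$ knows the whole vector $\xv_{\tau,\phi}$ whenever $i\in\tau$}. Indeed, it observes $\hv_i\xv_{\tau,\phi}$, and it has cached $\hv_k\xv_{\tau,\phi}=w^k_{\tau,\phi}$ for all $k\in\Ac$. These are $L$ independent equations.

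User $i$ needs $w^i_{\tau,\phi}$ for all $\tau\not\ni i$ and all $\phi\in\Kc_1$. Put $\chi=\tau\cup i$.

If $\phi\in\chi$, the user knows $\hv_\phi\xv_{\chi\setminus\phi,\phi}$, by direct observation when $\phi=i$ and by the preceding remark otherwise. This is the sum in \eqref{eq:carrier}, and all its terms except $w^i_{\tau,\phi}$ are cached.

If $\phi\notin\chi$, then in carrier slot $(\tau,\phi)$ the user observes
\begin{equation}\label{eq:decode}
\hv_i\xv_{\tau,\phi}+c_{\chi,\phi}
=w^i_{\tau,\phi}+\sum_{i'\in\tau}\Big(w^{i'}_{\chi\setminus i',\phi}-\hv_{i'}\xv_{\chi\setminus i',\phi}\Big).
\end{equation}
Every set $\chi\setminus i'$ in this sum contains $i$. The user therefore knows the whole sum and obtains $w^i_{\tau,\phi}$.

\paragraph{Combining the blocks}
We may assume that $\gamma$ is rational, since a cache need not be filled and \eqref{eq:main} is continuous in $\gamma$. Use blocks of levels $\lfloor K_1\gamma\rfloor$ and $\lceil K_1\gamma\rceil$, in numbers such that the average level of a symbol is $K_1\gamma$. Each cache then holds a fraction $\gamma$ of every file. Replace every block by $LK_2$ blocks of the same level, in which each of the $K_2$ cyclic shifts of $\Ac$ within $\Kc_2$ is used $L$ times. Let $F$ be the resulting file length.

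There are now $(1-\gamma)F$ carrier slots and $S=(T_{K_1}-1+\gamma)F$ bulk symbols. After the carrier slots, each cache-less user still needs
\[
R=F-\frac{L-1}{K_2}(1-\gamma)F\ \ge0
\]
symbols. We use $n_b=\max\{R,(K_2R+S)/L\}$ bulk slots. This is an integer, because $R$ and $S$ are multiples of $L$.

Fill an $L\times n_b$ array row by row, first with the missing symbols of the cache-less users, one user after another, and then with the bulk symbols. Since $R\le n_b$, no column has two symbols of the same cache-less user. Each column defines one bulk slot. If it has $a$ cache-less symbols, we put its bulk symbols, padded with zeros, on the first $L-a$ antennas. We then solve for the last $a$ antennas so that the $a$ cache-less users receive their symbols. All demands are now met.

\paragraph{Delay Calculation}
Since $K_2R+S=(K_2+T_{K_1}-L(1-\gamma))F$, we have
\[
\frac nF=1-\gamma+\frac{n_b}{F}=\max\left\{1-\gamma+\frac RF,\ \frac{K_2+T_{K_1}}{L}\right\}.
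\]
If $K_2=L-1$, then $R=\gamma F$ and the first term is $1$. If $K_2\ge L$, then $R\le(K_2R+S)/L$ and the second term attains the maximum. Lemma~\ref{lem:emul} now proves the achievability of \eqref{eq:main}.

\subsection{Extension to $K_2\le L-2$}\label{sec:few}

We prove the upper bound in \eqref{eq:few}. Put $j=L-K_2$ and $t=K_1\gamma$.

First add $j-1$ fictitious cache-less users with arbitrary demands. The scheme above does not require distinct demands, and by Fubini's theorem almost every $\Hm$ extends to a matrix for which it works. Hence $T_L^\star\le\max\{1,(L-1+T_{K_1})/L\}$, which gives the bound $1$. It also gives the bound $3L\gamma$ when $j\gamma>1/2$. For $t=0$, ZF achieves $K/L=(K_2+T_{K_1})/L$. We may therefore assume $t\ge1$ and $K_1\ge2jt$.

The difficulty is that the users in $\tau$ no longer cache enough to know a carrier vector. We reveal that vector to them through a second layer of piggybacking, arranged so that the matrices still commute.

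\paragraph{Placement Phase}
We use the placement of \cite{MN}, with one subfile $W^{d_i}_\tau$ for each $t$-set $\tau\subseteq\Kc_1$. A \emph{coded symbol for $\chi$}, where $|\chi|=t+1$, is a symbol of $\sum_{i\in\chi}W^{d_i}_{\chi\setminus i}$. The cache-aided users can decode once every coded symbol for every $\chi$ has reached all members of $\chi$.

\paragraph{The extended channel}
Choose $J\subseteq\Kc_1$ with $|J|=j$, and put $K'=K_1-j\ge t$. The slots are the words $\omega=(\omega_i)_{i\in\Kc_1\setminus J}$ over the alphabet $[L]\cup\{*\}$ that have $t-1$, $t$ or $t+1$ stars. Let $\omega^{i\to b}$ denote $\omega$ with its $i$th letter replaced by $b$. For $i\in\Kc_1\setminus J$, define
\[
(\Gamma_{il}v)(\omega)=\begin{cases}v(\omega^{i\to*}),&\text{if $\omega_i=l$ and $\omega$ has at most $t$ stars},\\0,&\text{otherwise}.\end{cases}
\]
Let $\Gamma_{kl}=0$ for the $L$ users $k\in J\cup\Kc_2$.

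The value $(\Gamma_{il}\Gamma_{i'l'}v)(\omega)$ is zero unless $i\ne i'$, $\omega_i=l$, $\omega_{i'}=l'$ and $\omega$ has $t-1$ stars. In that case it is the value of $v$ at the word with both letters starred. This description is symmetric, so the matrices commute. A user $i\in\Kc_1\setminus J$ observes
\begin{equation}\label{eq:star}
y_i(\omega^{i\to l})=\hv_i\xv(\omega^{i\to l})+x_l(\omega),\qquad l\in[L],
\end{equation}
whenever $\omega_i=*$ and $\omega$ has $t$ or $t+1$ stars.

\paragraph{Transmission}
The inputs depend on the set of starred positions of $\omega$.
\begin{itemize}
\item If this set has size $t-1$, then $\xv(\omega)=0$.
\item If it is a $t$-set $\tau$, we choose $\xv(\omega)$ so that $\hv_k\xv(\omega)$ is a new symbol of $W^{d_k}$ for $k\in\Kc_2$, and a new coded symbol for $\tau\cup k$ for $k\in J$.
\item If it is a $(t+1)$-set $\chi$, we take new coded symbols $c_1,\dots,c_L$ for $\chi$ and send $x_l(\omega)=c_l-\sum_{i\in\chi}\hv_i\xv(\omega^{i\to l})$.
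\end{itemize}

\paragraph{Decodability}
The users of $J\cup\Kc_2$ receive their symbols directly. If $\omega$ has $t$ stars and $\omega_i=*$, the first term on the right of \eqref{eq:star} is zero. So user $i$ learns $\xv(\omega)$, and with it the coded symbols of that slot. If $\omega$ has a star set $\chi\ni i$ of size $t+1$, then \eqref{eq:star} equals
\[
c_l-\sum_{i'\in\chi\setminus i}\hv_{i'}\xv(\omega^{i'\to l}).
\]
Each word $\omega^{i'\to l}$ here has $t$ stars, one of them at $i$. User $i$ thus knows the sum and obtains $c_l$.

\paragraph{Delay Calculation}
There are $\binom{K'}{s}L^{K'-s}$ words with $s$ stars. Put
\[
r'=\frac{K'-t}{t+1},\qquad \rho=\frac{t}{K'-t+1}.
\]
Per slot with $t$ stars, the scheme uses $1+r'/L+L\rho$ slots in total. It delivers $r'+j$ coded symbols, and one symbol to each cache-less user.

Run the scheme once for every $J$, with block-diagonal matrices $\Gamma_{kl}$. By symmetry, all sets $\chi$ receive the same number of coded symbols. We take this number as the subfile length, so that all $T_{K_1}F$ coded symbols are delivered. The number of slots with $t$ stars is then $\alpha F$, where
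\[
\alpha=\frac{T_{K_1}}{r'+j}=\frac{K_1-t}{K_1-t+jt},\qquad 0\le1-\alpha\le j\gamma .
\]
Another $(1-\alpha)F$ slots of ZF complete the cache-less files. Using $\alpha r'=T_{K_1}-\alpha j$ and $L=K_2+j$, we get
\[
\frac nF=1+\frac{\alpha r'}{L}+\alpha L\rho=\frac{K_2+T_{K_1}}{L}+\frac{(1-\alpha)j}{L}+\alpha L\rho .
\]
The middle term is at most $j^2\gamma/L\le L\gamma$. Also $K'-t+1\ge K_1-jt\ge K_1/2$, so $\rho\le2\gamma$. Lemma~\ref{lem:emul} gives the bound $3L\gamma$.

\section{Example}

Let $L=3$, $K_1=6$, $\gamma=1/6$ and $K_2=2$. One block suffices, with $F=36$. It has $30$ carrier slots and $60$ bulk symbols, and each cache-less user needs $R=6$ further symbols. These $72$ symbols fill $24$ bulk slots. The delay is $54/36=3/2$, whereas $T_{\mathrm{LE}}=7/4$.

Consider the bulk symbol
\[
c_{\{1,2\},3}=w^1_{\{2\},3}-\hv_1\xv_{\{2\},3}+w^2_{\{1\},3}-\hv_2\xv_{\{1\},3}.
\]
It is piggybacked for user 1 in carrier slot $(\{2\},3)$, where it cancels the interference $\hv_1\xv_{\{2\},3}$. User 1 has cached $w^2_{\{1\},3}$ and knows $\xv_{\{1\},3}$, so it decodes $w^1_{\{2\},3}$. User 2 uses the same bulk symbol in slot $(\{1\},3)$.

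To see how piggybacking is realized, suppose that this symbol is the first entry $b_1$ of a bulk vector $\mathbf{b}$ of polynomials. The transmitter subtracts $\partial\mathbf{b}/\partial h_{11}$ from $\xv_{\{2\},3}$. Every user $k$ has received the polynomial $\hv_k\mathbf{b}$, and adds its derivative
\[
\frac{\partial(\hv_k\mathbf{b})}{\partial h_{11}}=\hv_k\frac{\partial\mathbf{b}}{\partial h_{11}}+\begin{cases}b_1,&k=1,\\0,&k\ne1\end{cases}
\]
to its observation of the carrier slot. The perturbation disappears for all users, and user 1 alone gains the term $b_1$.

\section{Conclusion and Final Remarks}

With at least $L-1$ cache-less users, $L$ antennas divide the optimal single-antenna delay under uncoded placement by exactly $L$, down to the time needed to send one file. The additive gain $t+L$ is therefore not a limit of this channel.

The exact delay for $K_2\le L-2$ is not determined here. Theorem~\ref{thm:few} locates it within an additive $\min\{1,3L\gamma\}$. Like other schemes based on asymptotic alignment, ours needs exact global channel knowledge and very high signal-to-noise ratios, and we make no claim about its performance at moderate power.

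\appendices

\section{Proof of Lemma~\ref{lem:emul}}\label{app:emul}

We use the following theorem of Kleinbock \cite[Theorem~1.1]{Kl}. Let $f_1,\dots,f_m$ be holomorphic on an open set $U\subseteq\mathbb{C}^d$, with $1,f_1,\dots,f_m$ linearly independent over $\mathbb{R}$. Then for almost every $z\in U$ and every $v>(m-1)/2$, only finitely many nonzero $\mathbf{q}\in\mathbb{Z}^m$ satisfy $|p+\sum_iq_if_i(z)|\le\|\mathbf{q}\|_\infty^{-v}$ for some $p\in\mathbb{Z}$.

Let $\ell_D=\binom{D+KL}{KL}$ be the number of monomials of degree at most $D$ in the $h_{kl}$. Apply the theorem to the nonconstant ones, with $v=\ell_D/2$. Almost every $\Hm$ is also a zero of no nonzero integer polynomial. So for almost every $\Hm$ and every $D\ge1$ there is $\kappa>0$ with
\begin{equation}\label{eq:dio}
|g(\Hm)|\ge\kappa\,\|g\|^{-\ell_D/2}
\end{equation}
for all nonzero integer polynomials $g$ of degree at most $D$. Here $\|g\|$ is the largest absolute value of a coefficient. Fix such an $\Hm$.

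\paragraph*{Polynomial symbols}
Multiply all inputs of the formal scheme by a common denominator. The encoder coefficients become integer polynomials, of degree at most $D_0$ say, and decodability is preserved. Fix an integer $E$, and let $Q$ be a power of two. We restrict the file symbols to the set $\mathcal{P}$ of polynomials of degree at most $E$ with coefficients in $\{0,\dots,Q-1\}$. Each symbol then carries $\ell_E\log Q$ bits.

\paragraph*{Removing the matrices $\Gamma_{kl}$}
On vectors of rational polynomials indexed by $\Omega$, define
\[
\Dc=\sum_{k,l}\Gamma_{kl}\frac{\partial}{\partial h_{kl}},\qquad \Theta=\sum_{a\ge0}\frac{\Dc^a}{a!}.
\]
Since $\Dc$ lowers degrees, the series is finite on every vector. The map $\Theta$ has the inverse $e^{-\Dc}$, and neither map raises degrees.

The product rule gives $\Dc(h_{kl}v)=h_{kl}\Dc v+\Gamma_{kl}v$. The matrices commute with each other, and hence with $\Dc$. By induction, $\Dc^a(h_{kl}v)=h_{kl}\Dc^av+a\Gamma_{kl}\Dc^{a-1}v$ for $a\ge1$. Summing over $a$ gives
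\begin{equation}\label{eq:conj}
\Theta(h_{kl}v)=(h_{kl}I+\Gamma_{kl})\,\Theta v .
\end{equation}
Put
\[
\tilde x_l=(E+D_0)!\;\Theta^{-1}x_l,\qquad \tilde y_k=\sum_lh_{kl}\tilde x_l .
\]
By \eqref{eq:conj}, $\Theta\tilde y_k=(E+D_0)!\,y_k$, with $y_k$ as in \eqref{eq:ext}. So it suffices that user $k$ learns the polynomials $\tilde y_k$.

\paragraph*{Transmitting polynomials}
This step is real interference alignment \cite{MOMK,MA}. The entries of $\tilde x_l$ and $\tilde y_k$ are integer polynomials of degree at most $D=E+D_0+1$. Their coefficients are bounded in absolute value by $CQ$, with $C$ independent of $Q$.

In slot $\omega$, antenna $l$ sends $Q^{\ell_D/2+1}$ times the value of $\tilde x_l(\omega)$ at $\Hm$. The power is at most $C'Q^{\ell_D+4}$, with $C'$ independent of $Q$. We take the largest $Q$ for which this is at most $P$, so that $\log Q=\log P/(\ell_D+4)-O(1)$.

User $k$ receives $Q^{\ell_D/2+1}$ times the value of $\tilde y_k(\omega)$ at $\Hm$, plus noise. By \eqref{eq:dio}, two distinct candidate polynomials give points at distance at least $\kappa(2C)^{-\ell_D/2}Q$. Nearest-point decoding thus recovers every $\tilde y_k$, unless one of the $nK$ noise samples has modulus at least half this distance. The probability $\eta$ of this event tends to $0$ as $P\to\infty$.

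\paragraph*{Outer code}
Split each file into $F$ equal parts, cached according to the formal scheme. This is an uncoded placement. Encode each part with a code over $\mathcal{P}$ of length $m$ and relative distance at least $3\eta$, and run the above transmission $m$ times. Users can encode their cached parts themselves.

The noise is independent across the runs. So with probability tending to one as $m\to\infty$, fewer than $3\eta m/2$ runs fail, and all users decode. By the Gilbert--Varshamov bound, the rate of the outer code can be taken to tend to $1$ as $\eta\to0$. The delay achieved is therefore
\[
\frac nF\cdot\frac{\ell_{E+D_0+1}+4}{\ell_E},
\]
which tends to $n/F$ as $E\to\infty$. \qed

\section{Converse for Theorems~\ref{thm:main} and~\ref{thm:few}}\label{app:converse}

For $i\in[K_1]$ and $t\in\{0,\dots,K_1\}$, let
\[
p_i(t)=\frac{\binom{K_1-t}{i}}{\binom{K_1}{i}}=\frac{\binom{K_1-i}{t}}{\binom{K_1}{t}} .
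\]
This is the probability that a bit stored by $t$ users is stored by none of $i$ distinct random cache-aided users. It is convex and nonincreasing in $t$, and $\sum_ip_i(t)=\binom{K_1}{t+1}/\binom{K_1}{t}=r_t$. Let $\bar p_i$ be its piecewise linear interpolation at $K_1\gamma$, so that $\sum_i\bar p_i=T_{K_1}$.

\begin{proposition}\label{prop:conv}
Let $K\ge L$ and $j=\max\{L-K_2,0\}$. If every $L$ rows of $\Hm$ are independent, then
\begin{equation}\label{eq:conv}
L\,T_L^\star\ge K_2+T_{K_1}+\sum_{i=1}^{j}(\bar p_1-\bar p_i).
\end{equation}
\end{proposition}

For $j\le1$ this is the acyclic-set argument of \cite{WTP}, which was adapted to cache-less users in \cite{LE} and to $L$ antennas in \cite{PUE}. The extra sum arises from subtracting the decoded information at each of $L$ receivers separately, as in converses for compound broadcast channels \cite{GJW}.

\begin{proof}
Fix distinct demands, and order the users with the cache-less ones first. Let $\Lc$ be the set of the first $L$ users; it contains $j$ cache-aided users. For $k\notin\Lc$, let $U_k$ be the bits of $W^{d_k}$ that are cached neither by $k$ nor by any earlier user. Let $U$ be the union of these sets, and let $G$ be the rest of the library. For $k\in\Lc$, both $Z_k$ and $W^{d_k}$ are contained in $G$.

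Write $Y_k$ for the output sequence of user $k$, and $Y$ for all the outputs. Below, $O(n)$ terms are uniform in $P\ge1$, and $o(B)$ refers to $B\to\infty$ at fixed $P$.

From $G$ and $Y$ one can run the decoders of the users outside $\Lc$ in order, because the cache of each lies in $G$ and the earlier sets $U_k$. Fano's inequality gives
\begin{align}
|U|-o(B)&\le I(W;Y\mid G)\le I(W;Y_{\Lc}\mid G)+O(n)\notag\\
&\le\sum_{k\in\Lc}I(W;Y_k\mid Z_k,W^{d_k})+O(n).\label{eq:c1}
\end{align}
The second inequality holds because every other output is a fixed linear combination of the outputs in $\Lc$, plus noise of bounded variance. The third holds because the noises are independent and conditioning does not increase differential entropy.

For every user $k$, the power constraint and Fano's inequality give
\begin{equation}\label{eq:c2}
n\log P+O(n)\ge I(W;Y_k\mid Z_k)\ge H(W^{d_k}\mid Z_k)-o(B)+I(W;Y_k\mid Z_k,W^{d_k}).
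\end{equation}
Summing \eqref{eq:c2} over $\Lc$ and using \eqref{eq:c1}, we get
\begin{equation}\label{eq:c3}
Ln\log P+O(n)+o(B)\ge\sum_{k\in\Lc}H(W^{d_k}\mid Z_k)+|U| .
\end{equation}

Let $a_t$ be the fraction of the library bits that are stored by exactly $t$ users. Then $\sum_ta_t=1$ and $\sum_tta_t\le K_1\gamma$. Average \eqref{eq:c3} over all distinct demands and all orders of $\Kc_1$. The right side, divided by $B$, becomes
\[
K_2+\sum_ta_t\Big(j\,p_1(t)+\sum_{i>j}p_i(t)\Big)\ \ge\ K_2+j\bar p_1+\sum_{i>j}\bar p_i ,
\]
where we used Jensen's inequality and monotonicity. Letting $B\to\infty$ and then $P\to\infty$ proves \eqref{eq:conv}.
\end{proof}

In Theorem~\ref{thm:main} we have $K\ge L$ and $j\le1$, so \eqref{eq:conv} reads $T_L^\star\ge(K_2+T_{K_1})/L$. Applying \eqref{eq:c2} to a cache-less user shows that the delay is at least $1$, under any placement. This completes the proof of Theorem~\ref{thm:main}.

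In Theorem~\ref{thm:few} we have $2\le j\le K_1$, and $t=K_1\gamma$ is an integer. For $i\ge2$,
\[
p_1(t)-p_i(t)\ge p_1(t)-p_2(t)=\frac{t(K_1-t)}{K_1(K_1-1)}\ge\gamma(1-\gamma).
\]
Together with \eqref{eq:conv}, this gives the lower bound in \eqref{eq:few}. \qed

\section{Proof of Corollary~\ref{cor:two}}\label{app:two}

We follow the successive decoding approach of \cite{YMA}. For $\gamma=0$ there is nothing to prove, so let $K_1\gamma\ge1$ and $M=\gamma N$. Take any scheme with delay $T$. We have seen that $T\ge1$, so it remains to show that $2LT\ge K_2+T_{K_1}$.

Renumber the users with the cache-less ones first. Since $\Hm$ has rank at most $L$, the chain rule and Fano's inequality give, for distinct demands,
\[
Ln\log P+O(n)\ge I(W;Y)\ge\sum_{k=1}^KH\big(W^{d_k}\mid Z_1,\dots,Z_k,W^{d_1},\dots,W^{d_{k-1}}\big)-o(B).
\]
The first $K_2$ terms equal $B$.

Fix $i$ caches and put the files in uniformly random order. Let $e_mB$ be the average entropy of file $m+1$, given these caches and the first $m$ files. By symmetry and conditioning, $1\ge e_0\ge\dots\ge e_{N-1}$. By the chain rule, $\sum_me_m\ge N-iM$. Hence $m+(N-m)e_m\ge N-iM$, that is, $e_m\ge1-iM/(N-m)$. Averaging over the demands, and taking $m=K_2+i-1$ for the $i$th cache-aided user, we obtain
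\[
LT\ge K_2+\sum_{i=1}^{K_1}\max\{g(i),0\},\qquad g(i)=1-\frac{iM}{N-K_2+1-i}.
\]

Put $s=(N-K_2+1)/(M+1)$, and note that $s\le1/\gamma\le K_1$. The function $g$ is concave on $[0,s]$, with $g(0)=1$ and $g(s)=0$. So the sum is at least $\sum_{i=1}^{\lfloor s\rfloor}(1-i/s)\ge(s-1)/2$. Therefore
\[
2LT\ge2K_2+\frac{N-K_2-M}{M+1}\ge K_2+\frac{N(1-\gamma)}{N\gamma+1}\ge K_2+T_{K_1},
\]
where the last step uses $N\ge K_1$. \qed

\end{document}
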